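# A direct proof that the compact operators have the Complete Separable Complementation Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oikhberg and Rosenthal proved that every completely isomorphic copy of the space $\mathbf K$ of compact operators is completely complemented in any separable locally reflexive operator space containing it. A short proof is given, using only the Hahn–Banach theorem and the injectivity of $B(H)$. The required map is written down as one block tridiagonal sum, and an exact identity modulo finite rank operators shows that its values are compact. For a completely isometric copy of $\mathbf K$ in a $\lambda$-locally reflexive space, the method gives a projection of completely bounded norm at most $1+2\lambda+\varepsilon$.

## Contents

Introduction
§1. Finite rank corrections on finite-dimensional subspaces
§2. A tridiagonal construction: $\mathbf K$ has the CSCP
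§3. Better constants and complements
References

## Introduction

By Sobczyk's theorem [S], $c_0$ is complemented in every separable Banach space containing it. Its natural counterpart among operator spaces is $\mathbf K$, the compact operators on $H=\ell^2$, and here the literal analogue is false. Kirchberg [Ki] showed that there need be no completely bounded projection. A recent preprint of Zhao, Dong and Tao [ZDT] gives an example with no bounded projection at all.

The hypothesis which restores the theorem is local reflexivity. An operator space $Y$ is *$\lambda$-locally reflexive* if for all finite-dimensional $G\subset Y^{**}$ and $F\subset Y^*$, and all $\varepsilon>0$, there is a linear map $v:G\to Y$ with
$$\|v\|_{cb}<\lambda+\varepsilon\quad\text{and}\quad \langle vg,f\rangle=\langle g,f\rangle\quad(g\in G,\ f\in F).\tag{1}$$
It is *locally reflexive* if this holds for some $\lambda$. Following Rosenthal [Ro], a separable locally reflexive space $Z$ has the *Complete Separable Complementation Property* (CSCP) if, for $X\subset Y$ with $Y$ separable and locally reflexive, each complete isomorphism of $X$ onto $Z$ extends to a completely bounded map $Y\to Z$. This note gives a new proof of the following result.

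**Theorem** (Oikhberg–Rosenthal [OR, Theorem 2.2]). *$\mathbf K$ has the CSCP.*

The proof in [OR] has three stages. An extension theorem for complete isomorphisms moves $Y$ into $B(H)$. Then $Y$ is perturbed to be block tridiagonal modulo $\mathbf K$. Finally, the tridiagonal compact operators are shown to be completely isomorphic to $\mathbf K_0=(\bigoplus M_n)_{c_0}$, which has the CSCP by [Ro]. Arias and Rosenthal [AR] keep the first stage. They replace the others by a lifting theorem extending that of Effros and Haagerup [EH], proved with $M$-complete approximate identities obtained from quasicentral approximate units. They also report an independent proof by Ozawa [Oz] along similar lines; I have not seen that preprint.

The route taken here is as follows. Extend the given $T:X\to\mathbf K$ to $S:Y\to B(H)$, and let $\Pi:Y\to Y/X$ be the quotient map. In Section 1, the Hahn–Banach theorem yields uniformly completely bounded maps $R_n:Y/X\to B(H)$ such that $S-R_n\Pi$ has compact values on larger and larger subspaces. In Section 2 we show that, for suitable finite rank projections $p_n$, the desired extension is
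$$\tilde Ty=Sy-\sum_{n\ge1}(p_{n+2}-p_{n-1})\,(R_n\Pi y)\,(p_{n+1}-p_n).$$
The point is to work modulo *finite rank* operators. Each error can then be absorbed entirely into the range of some $p_n$, so the choice of the projections is linear algebra and there are no errors to sum. The space $Y$ is neither re-embedded nor perturbed. The theorem for $\mathbf K_0$, quasicentral approximate units, $M$-ideals and successive approximation of liftings are all avoided. Section 3, which is not needed for the Theorem, improves the constant and recovers some related results.

Several ingredients have precedents. Subtracting from $S$ a map which vanishes on $X$ is the scheme of Veech's proof of Sobczyk's theorem [V], and of [Ro]. Section 1 is a variant of the known passage from local reflexivity to local liftings; see [EH] and [Ro, Sublemma 3.11]. Approximate tridiagonal forms were applied to this problem in [OR], and exact ones are well known in operator theory (see [PPW]). Patching liftings along an approximate unit goes back to Arveson [Ar]. The contribution of this note is the exact patching argument of Section 2, and the resulting direct proof.

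We use the elementary facts on quotients and biduals of operator spaces, including $\mathbf K^{**}=B(H)$; see [ER]. The only other operator space result needed is the injectivity of $B(H)$ ([W]; see also [ER]): *a completely bounded map from a subspace of an operator space into $B(H)$ extends to the whole space with the same completely bounded norm.*

Throughout, $X$ is a closed subspace of $Y$, and $I:Y\to Y^{**}$ is the canonical inclusion. For $a,b\in B(H)$ we write
$$a\equiv b\quad\text{if } a-b \text{ has finite rank.}$$

## Section 1. Finite rank corrections on finite-dimensional subspaces

Local reflexivity of $Y$ enters only through the following result. Fix a linear map $\sigma:Y/X\to Y$ with $\Pi\sigma z=z$ for all $z$. It need not be continuous.

**Proposition 1.1.** *Let $Y$ be $\lambda$-locally reflexive. Let $J:Y\to X^{\perp\perp}$ and $S:Y\to B(H)$ be completely bounded maps with $Jx=x$ and $Sx\in\mathbf K$ for all $x\in X$, and let*
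$$C>\lambda\|I-J\|_{cb}\|S\|_{cb}.$$
*Then for each finite-dimensional $E\subset Y/X$, there is a linear map $R_E:Y/X\to B(H)$ with*
$$\|R_E\|_{cb}\le C\quad\text{and}\quad R_Ez\equiv S\sigma z\ \text{ for all } z\in E.$$

*Proof.* Since $I-J$ vanishes on $X$, it induces a map $L:Y/X\to Y^{**}$, with
$$Lz=\sigma z-J\sigma z\quad\text{and}\quad\|L\|_{cb}=\|I-J\|_{cb}.\tag{2}$$
Let $\mathcal F\subset CB(E,B(H))$ be the linear subspace of maps all of whose values are finite rank operators, and set $\varphi=S\sigma|E$. We claim that
$$\operatorname{dist}(\varphi,\mathcal F)\le\lambda\|L\|_{cb}\|S\|_{cb}.\tag{3}$$
Granting this, choose $w\in\mathcal F$ with $\|\varphi-w\|_{cb}<C$. By injectivity, $\varphi-w$ extends to the required map $R_E$.

To prove (3), let $f$ be a functional of norm at most one on $CB(E,B(H))$ which annihilates $\mathcal F$. Fix a basis $e_1,\dots,e_d$ of $E$. Since $u\mapsto(ue_i)$ is a Banach isomorphism onto $B(H)^d$, there are $f_i\in B(H)^*$ with
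$$f(u)=\sum_{i=1}^d f_i(ue_i)\quad\text{for all } u\in CB(E,B(H)).$$
Each $f_i$ annihilates the finite rank operators, hence $\mathbf K$. Thus $S^*f_i\in X^\perp$.

Given $\varepsilon>0$, choose $v$ satisfying (1) for $G=L(E)$ and $F=\operatorname{span}\{S^*f_i\}$. Since $J\sigma e_i\in X^{\perp\perp}$, (2) gives
$$f_i(SvLe_i)=\langle Le_i,S^*f_i\rangle=\langle\sigma e_i,S^*f_i\rangle=f_i(\varphi e_i).$$
Summing over $i$,
$$|f(\varphi)|=|f(SvL|E)|\le(\lambda+\varepsilon)\|L\|_{cb}\|S\|_{cb}.$$
As $f$ and $\varepsilon$ are arbitrary, (3) follows from the Hahn–Banach theorem. ∎

## Section 2. A tridiagonal construction: $\mathbf K$ has the CSCP

The next result assembles a sequence of local corrections into a single map.

**Theorem 2.1.** *Let $E_1\subset E_2\subset\cdots$ be finite-dimensional subspaces of an operator space $Z$, and let $\varphi:Z\to B(H)$ be linear, possibly unbounded. Suppose that for each $n$ there is a linear map $R_n:Z\to B(H)$ with*
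$$\|R_n\|_{cb}\le C\quad\text{and}\quad R_nz\equiv\varphi(z)\ \text{ for all } z\in E_n.$$
*Then there is a linear map $R:Z\to B(H)$ with*
$$\|R\|_{cb}\le\sqrt3\,C\quad\text{and}\quad Rz\equiv\varphi(z)\ \text{ for all } z\in\textstyle\bigcup_nE_n.$$

We first deduce the Oikhberg–Rosenthal theorem. Only the quotient $Y/X$ has to be separable.

**Theorem 2.2.** *Let $Y$ be $\lambda$-locally reflexive and $X\subset Y$ with $Y/X$ separable. Let $T$ be a complete isomorphism of $X$ onto $\mathbf K$, and set $\gamma=\|T\|_{cb}\|T^{-1}\|_{cb}$. Then $T$ has a linear extension $\tilde T:Y\to\mathbf K$ with*
$$\|\tilde T\|_{cb}\le\bigl(1+2\lambda(1+\gamma)\bigr)\|T\|_{cb}.\tag{4}$$
*In particular, $T^{-1}\tilde T$ is a completely bounded projection of $Y$ onto $X$, and $\mathbf K$ has the CSCP.*

*Proof.* By injectivity, extend $T$ to $S:Y\to B(H)$ with $\|S\|_{cb}=\|T\|_{cb}$. Regard $T^{-1}$ as a map from $\mathbf K$ into $Y$. Its second adjoint extends it and takes $B(H)$ into $X^{\perp\perp}$. Hence
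$$J=(T^{-1})^{**}S:Y\to X^{\perp\perp}$$
fixes each element of $X$, and $\|I-J\|_{cb}\le1+\gamma$.

Choose finite-dimensional spaces $E_1\subset E_2\subset\cdots$ with dense union in $Y/X$. Apply Proposition 1.1 to each $E_n$, with $C=\frac2{\sqrt3}\lambda(1+\gamma)\|T\|_{cb}$, and then apply Theorem 2.1 to $\varphi=S\sigma$. With $R$ the resulting map, set
$$\tilde T=S-R\Pi.$$
Then $\tilde T$ extends $T$ and satisfies (4). If $y\in Y$ and $z=\Pi y$ lies in $\bigcup_nE_n$, then $y-\sigma z\in X$, so
$$\tilde Ty=T(y-\sigma z)+(S\sigma z-Rz)\in\mathbf K.$$
Such $y$ are dense in $Y$, because $\Pi$ is open. Hence $\tilde TY\subset\mathbf K$.

The definition of the CSCP also requires the standard fact that $\mathbf K$ is locally reflexive, which we verify for completeness. Let $G\subset B(H)$ be finite-dimensional, let $f_1,\dots,f_m\in\mathbf K^*$ be linearly independent, and choose $k_j\in\mathbf K$ with $f_i(k_j)=\delta_{ij}$. Let $P_n$ be the projection of $H$ onto its first $n$ coordinates, and define $v_n:G\to\mathbf K$ by
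$$v_ng=P_ng+\sum_{i=1}^m\langle g-P_ng,f_i\rangle k_i.$$
Then $\langle v_ng,f_i\rangle=\langle g,f_i\rangle$. Since $P_ng\to g$ weak\* and $G$ is finite-dimensional, $\limsup_n\|v_n\|_{cb}\le1$. So (1) holds with $\lambda=1$. ∎

*Proof of Theorem 2.1.* Let $(\xi_n)$ be the usual basis of $H$, and set $H_0=\{0\}$. For $n\ge1$, let $H_n$ be the linear span of $H_{n-1}$, $\xi_n$, and the subspaces
$$\varphi(z)H_{n-1},\qquad\varphi(z)^*H_{n-1},\qquad\bigl(R_nz-\varphi(z)\bigr)^*H\qquad(z\in E_n).\tag{5}$$
Each of these is finite-dimensional, and it suffices to let $z$ run through a basis of $E_n$. So $H_n$ is finite-dimensional. The orthogonal projections $p_n$ onto $H_n$ increase strongly to $1$. For $n\ge1$, define the projections
$$q_n=p_{n+1}-p_n,\qquad r_n=p_{n+2}-p_{n-1}.$$

We claim that
$$r_n(R_nz)q_n=\varphi(z)q_n\quad\text{for all } z\in E_n.\tag{6}$$
Indeed, fix $z\in E_n$. The three families in (5) give, in order:

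- $\varphi(z)$ maps $H_{n+1}$ into $H_{n+2}$, since $z\in E_{n+2}$;
- $\varphi(z)$ maps $H_n^\perp$ into $H_{n-1}^\perp$, since its adjoint maps $H_{n-1}$ into $H_n$;
- $R_nz$ and $\varphi(z)$ agree on $H_n^\perp$.

Thus on $q_nH=H_{n+1}\cap H_n^\perp$ the two operators agree, and they take values in $H_{n+2}\cap H_{n-1}^\perp=r_nH$. This proves (6).

Define $V,W:H\to\ell^2(H)$ by $V\xi=(r_n\xi)$ and $W\xi=(q_n\xi)$. Since $\sum r_n\le3$ and $\sum q_n\le1$, we have $\|V\|\le\sqrt3$ and $\|W\|\le1$. Set
$$Rz=V^*\Bigl(\bigoplus_{n\ge1}R_nz\Bigr)W=\sum_{n\ge1}r_n(R_nz)q_n\qquad(z\in Z),\tag{7}$$
the series converging strongly. The first expression shows that $\|R\|_{cb}\le\sqrt3\,C$. If $z\in E_k$, then (6) applies for every $n\ge k$, so
$$Rz=\sum_{n<k}r_n(R_nz)q_n+\varphi(z)(1-p_k)\equiv\varphi(z).\qquad∎$$

## Section 3. Better constants and complements

The factor $\sqrt3$ can be brought arbitrarily close to $1$ by using wider, overlapping blocks.

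**Proposition 3.1.** *For every positive integer $N$, Theorem 2.1 holds with $\sqrt{1+2/N}$ in place of $\sqrt3$.*

*Proof.* Keep the same $p_n$, but now let
$$q_n=p_{n+N}-p_n,\qquad r_n=p_{n+N+1}-p_{n-1}.$$
The identity (6) holds as before, since $\varphi(z)H_{n+N}\subset H_{n+N+1}$ for $z\in E_n$. Let $R$ be $1/N$ times the map in (7). Since $\sum q_n\le N$ and $\sum r_n\le N+2$,
$$\|R\|_{cb}\le N^{-1}\sqrt{N(N+2)}\,C=\sqrt{1+2/N}\,C.$$
Finally, $\sum_{n\ge k}q_n=N\cdot1-(p_k+\cdots+p_{k+N-1})$. Hence (6) again gives $Rz\equiv\varphi(z)$ for $z\in E_k$. ∎

**Corollary 3.2.** *Let $Y$ be $\lambda$-locally reflexive, $X\subset Y$ with $Y/X$ separable, and $\varepsilon>0$.*

(a) *For $T$ as in Theorem 2.2, the extension may be chosen with*
$$\|\tilde T\|_{cb}\le\bigl(1+\lambda(1+\gamma)+\varepsilon\bigr)\|T\|_{cb}.$$

(b) *If $X=\mathbf K\subset Y\subset B(H)$, with $\mathbf K$ in its natural position, there is a projection $P$ of $Y$ onto $\mathbf K$ with $\|\mathrm{Id}_Y-P\|_{cb}\le\lambda+\varepsilon$.*

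(c) *If $X^{**}$ is completely isomorphic to an injective operator space, every completely bounded $T:X\to\mathbf K$ has a completely bounded extension $\tilde T:Y\to\mathbf K$.*

*Proof.* Let $J$ and $S$ be any maps as in Proposition 1.1. Form $\tilde T=S-R\Pi$ as in the proof of Theorem 2.2, using Proposition 3.1 with $N$ large and $C$ close to $\lambda\|I-J\|_{cb}\|S\|_{cb}$. We obtain $\tilde T:Y\to\mathbf K$ with
$$\tilde T|X=S|X\quad\text{and}\quad\|S-\tilde T\|_{cb}\le(\lambda\|I-J\|_{cb}+\varepsilon)\|S\|_{cb}.\tag{8}$$

For (a), take $S$ and $J$ as in the proof of Theorem 2.2.

For (b), take the same maps with $T$ the identity and $S$ the inclusion. Then $Jy$ is the weak\* limit of $P_ny$ in $Y^{**}$. So $I-J$ is the pointwise weak\* limit of the complete contractions $y\mapsto(1-P_n)y$ of $Y$ into itself. Hence $\|I-J\|_{cb}\le1$, and (8) gives the assertion with $P=\tilde T$.

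For (c), the hypothesis lets us extend the inclusion $X\to X^{\perp\perp}=X^{**}$ to a completely bounded map $J$ on $Y$. Let $S:Y\to B(H)$ be any completely bounded extension of $T$, and apply (8). ∎

**Remarks.** 1. For $\lambda=\gamma=1$, part (a) gives the constant $3+\varepsilon$. The estimate in the Introduction of [AR] involves the numerical constants $108$ and $55$, and it is suggested there that the best constant in this case is at least $3$. That lower bound is not addressed here.

2. Part (b) is due to Arias and Rosenthal [AR, Theorem 2]. They prove it for all nuclear ideals in $C^*$-algebras, and remove $\varepsilon$ when $\lambda=1$.

3. The space $\mathbf K_0^{**}=(\bigoplus M_n)_{\ell^\infty}$ is injective, and block diagonal compression projects $\mathbf K$ completely contractively onto $\mathbf K_0$. So part (c) yields Rosenthal's extension theorem for complete isomorphisms onto $\mathbf K_0$ [Ro], which was an ingredient of the original proof.

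## References

Statement numbers in [AR], [OR] and [Ro] refer to the preprint versions.

[AR] A. Arias and H. P. Rosenthal, *$M$-complete approximate identities in operator spaces*, Studia Math. **141** (2000), 143–200; arXiv:math/9911110.

[Ar] W. Arveson, *Notes on extensions of $C^*$-algebras*, Duke Math. J. **44** (1977), 329–355.

[EH] E. G. Effros and U. Haagerup, *Lifting problems and local reflexivity for $C^*$-algebras*, Duke Math. J. **52** (1985), 103–128.

[ER] E. G. Effros and Z.-J. Ruan, *Operator Spaces*, London Math. Soc. Monographs (N.S.) **23**, Oxford, 2000.

[Ki] E. Kirchberg, *On non-semisplit extensions, tensor products and exactness of group $C^*$-algebras*, Invent. Math. **112** (1993), 449–489.

[OR] T. Oikhberg and H. P. Rosenthal, *Extension properties for the space of compact operators*, J. Funct. Anal. **179** (2001), 251–308; arXiv:math/9905017.

[Oz] N. Ozawa, *A short proof of the Oikhberg–Rosenthal theorem*, preprint, cited in [AR].

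[PPW] S. Patnaik, S. Petrovic and G. Weiss, *Universal block tridiagonalization in $B(H)$ and beyond*, arXiv:1905.00823.

[Ro] H. P. Rosenthal, *The complete separable extension property*, J. Operator Theory **43** (2000), 329–374; arXiv:math/9804064.

[S] A. Sobczyk, *Projection of the space $(m)$ on its subspace $(c_0)$*, Bull. Amer. Math. Soc. **47** (1941), 938–947.

[V] W. A. Veech, *Short proof of Sobczyk's theorem*, Proc. Amer. Math. Soc. **28** (1971), 627–628.

[W] G. Wittstock, *Ein operatorwertiger Hahn–Banach Satz*, J. Funct. Anal. **40** (1981), 127–150.

[ZDT] Y. Zhao, Z. Dong and J. Tao, *Maximal operator spaces need not be locally reflexive*, arXiv:2612.04769.
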